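# On obstructions to the integrality of locally algebraic representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A locally algebraic representation of a $p$-adic reductive group can carry an invariant norm only if its Jacquet modules satisfy Emerton's inequalities. We prove a second necessary condition, valid for every reductive group and governed by the wave-front set of the smooth part. It shows that for every non-generic irreducible smooth representation of $\mathrm{GL}_n(F)$, Emerton's inequalities are insufficient in infinitely many weights. The same method disproves the conjecture of Nadimpalli and Sheth on $\mathrm{GL}_2(D)$, for every non-commutative $p$-adic division algebra $D$.

## 1. Introduction

Fix a finite extension $F$ of $\mathbb Q_p$ of degree $r$, with uniformizer $\varpi$ and residue field of order $q$. Let $G$ be a connected reductive group over $F$. Take an irreducible smooth representation $\pi$ and an irreducible algebraic representation $V$ of $G$, both over $E=\overline{\mathbb Q}_p$. We call $\pi\otimes V$ *integral* if it has a $G$-invariant norm. Deciding when this happens is the first step in attaching unitary Banach representations to $\pi\otimes V$ in the $p$-adic Langlands program.

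The standard necessary condition is due to Emerton [Eme06, Lemma 4.4.2]. Let $P=MU$ be a parabolic subgroup with modulus character $\delta_P$. Let $A$ be the split center of $M$ and $A^+$ its contracting monoid. If $\pi\otimes V$ is integral, then
$$\operatorname{val}\big((\delta_P^{-1}\omega_\sigma\mu)(z)\big)\ge 0\qquad(z\in A^+)\tag{1.1}$$
for every irreducible subquotient $\sigma$ of the Jacquet module $\pi_U$. Here $\omega_\sigma$ is the central character of $\sigma$, and $\mu$ is the character of $A$ on $V^U$.

For generic representations of $\mathrm{GL}_n(F)$, the converse is the Breuil–Schneider conjecture [BS07, Hu09]. Sufficiency has been established for discrete series [Sor13], and for various principal series by local methods [BB10, Vig08, DI13, AKS13, GK14, Ass21]. Further cases come from patching [CEG+16, Pyv21]; see [Pyv26] for a recent account. In the other direction, (1.1) is known to be insufficient when $\pi$ is a character, since a non-trivial algebraic representation of a split semisimple group has no invariant norm. Nadimpalli and Sheth [NS23, §1] conjectured that for $\mathrm{GL}_2(D)$ this is the only exception: (1.1) should suffice whenever $\pi$ is infinite-dimensional.

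In this article we show that the failure for characters is one case of a general obstruction. The character of $\pi$ near the identity determines finitely many nilpotent orbits, and we use those that are maximal (see §3). Let $X\in\mathfrak m$ lie in such an orbit, let $G_X$ be its centralizer, and put
$$\delta_X(z)=\big|\det\big(\mathrm{Ad}(z);\ \mathfrak u/(\mathfrak u\cap\mathfrak g_X)\big)\big|_F\qquad(z\in A).$$

**Theorem A** (Theorem 3.1). *There is an irreducible subquotient $\sigma$ of $\pi_U$ with the following property. If $\pi\otimes V$ is integral, then $V$ has a non-zero $G_X^\circ$-equivariant quotient on which every weight $\mu$ of $A$ satisfies*
$$0\le \operatorname{val}\big((\delta_X^{-1}\omega_\sigma\mu)(z)\big)\le \operatorname{val}\big(\delta_X^{-1}(z)\big)\qquad(z\in A^+).\tag{1.2}$$

Whereas (1.1) bounds one weight of $V$ from one side, (1.2) confines all weights of a quotient of $V$ to a region whose size does not depend on $V$. The case $X=0$ recovers the obstruction for characters. Both bounds in (1.2) are attained by integral representations (Remark 3.6). For $\mathrm{GL}_n(F)$, the theorem gives explicit inequalities between slopes and weights (Theorem 3.4), which have the following consequence.

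**Corollary to Theorem A** (Corollary 3.5). *Let $\pi$ be any non-generic irreducible smooth representation of $\mathrm{GL}_n(F)$. For all large $k$, the twists of $\pi\otimes\mathrm{Sym}^kE^n$ with integral central character satisfy (1.1), and none of them is integral.*

Thus the genericity hypothesis of Breuil and Schneider cannot be relaxed to admit even one more irreducible smooth representation in all weights.

Now let $D$ be a central division algebra over $F$ of index $d\ge2$. Infinite-dimensional irreducible representations of $\mathrm{GL}_2(D)$ have non-degenerate Whittaker models, so Theorem A gives nothing new for them. Our second result uses a semisimple element in place of $X$.

Let $L\subset D$ be unramified of degree $d$ over $F$. The restriction of $V$ to $\mathrm{SL}_2(L)$ is a sum of representations $\bigotimes_{\iota:L\to E}\mathrm{Sym}^{k_\iota}$. Write $\ell(V)$ for the least value of $\sum_\iota k_\iota$ that occurs. In §4 we attach to each generic character $\theta$ of $L^\times$ of level $2j\geq 2$ an irreducible representation $\tau_\theta$ of $D^\times$. Its Speh representation $\mathrm{Sp}(\tau_\theta)$ is infinite-dimensional.

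**Theorem B** (Theorem 4.4 and Theorem 4.5).

1. *If $\ell(V)>d(d-1)r$ and $j$ is sufficiently large, then $\mathrm{Sp}(\tau_\theta)\otimes V$ is not integral.*
2. *If $j\big(k-d(d-1)r\big)>2\sum_{i\ge1}\lfloor k/q^i\rfloor$, then $\mathrm{Sp}(\tau_\theta)\otimes\mathrm{Sym}^kE^{2d}$ is not integral.*

The value $\theta(\varpi)$ can be chosen to make the central character integral, and then (1.1) holds [NS23, §1]. So the conjecture of Nadimpalli and Sheth is false for every $D\neq F$. For quaternions over $\mathbb Q_p$ with $p\ge5$, it already fails for $j=1$ and $V=\mathrm{Sym}^3E^4$. For quaternions over any $\mathbb Q_p$, it fails for every highest weight with $|\lambda_1-\lambda_2-\lambda_3+\lambda_4|\ge3$, and these weights have density one.

The proofs are local. Like Emerton's, they start from an identity $ce=\sum uze$ for a vector $e\in\pi$. The new point is to find vectors for which the elements $u$ are arbitrarily close to $1$, while a fixed compact group still preserves the line through $e$. In the limit the elements $u$ act trivially on $V$, and the identity constrains every weight of a quotient of $V$.

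For Theorem A we use the subgroups and characters of Rodier and of Mœglin–Waldspurger [Rod75, MW87, Var14], together with a standard exchange argument in a Heisenberg group (cf. [GGS17]). Invariant $p$-adic norms for Heisenberg groups themselves were studied by Ophir [Oph21]. The vector used for Theorem B is suggested by the Hecke algebra isomorphisms of Howe and Moy [HM90], but we verify its properties directly.

We do not claim that the new conditions are sufficient. We also do not decide the integrality of tamely ramified Speh representations in large weights.

*Organization*: In §2 we prove the criterion on which both theorems rest. In §3 we prove Theorem A and apply it to $\mathrm{GL}_n(F)$. In §4 we treat the Speh representations of $\mathrm{GL}_2(D)$.

**Notation and convention**: The valuation of $E$ is normalized by $\operatorname{val}(\varpi)=1$, so that $\operatorname{val}(q)=r$. Its valuation ring is $\mathcal O$, and $|x|=p^{-\operatorname{val}(x)}$. We fix an isomorphism $E\cong\mathbb C$.

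Algebraic groups are identified with their groups of $F$-points, and gothic letters denote their Lie algebras. An algebraic representation of $G$ means a finite-dimensional representation of $\mathrm{Res}_{F/\mathbb Q_p}G$ over $E$. Induction and Jacquet modules are unnormalized, except that $\times$ denotes normalized induction.

Norms are ultrametric. A $G$-stable lattice over a finite extension of $\mathbb Q_p$ defines an invariant norm over $E$. So our results also exclude integral structures in the sense of [NS23].

## 2. Invariant seminorms and a criterion for non-integrality

In this section $V$ is an algebraic representation of $G$.

**Lemma 2.1.** *Let $\pi$ be smooth and let $\|\cdot\|$ be an invariant norm on $\pi\otimes V$. For $0\ne e\in\pi$, put $\nu(v)=\|e\otimes v\|$.*

*(i) If a compact group acts on $e$ by a character, then it preserves $\nu$.*

*(ii) Suppose $ce=\sum_{u\in S}uze$, where $c\in E$, $z\in G$ and $S$ is a finite family in $G$. Then*
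$$|c|\,\nu(zv)\le\max_{u\in S}\nu(z^{-1}u^{-1}zv)\qquad(v\in V).$$

*Proof.* The character in (i) takes values in roots of unity. Part (ii) follows from $ce\otimes zv=\sum_u uz\,(e\otimes z^{-1}u^{-1}zv)$. ∎

**Proposition 2.2.** *Let $H\subseteq G$ be a connected algebraic subgroup, $H_0\subseteq H$ a compact open subgroup, and $\mathcal Z$ a set of pairs $(z,\gamma)\in H\times\mathbb Q$. For infinitely many $t\in\mathbb N$, let $e_t$ be a non-zero vector in a smooth representation $\pi_t$ of $G$. Assume:*

*(a) $H_0$ acts on $e_t$ by a character;*

*(b) for each $(z,\gamma)\in\mathcal Z$ there are identities $c_te_t=\sum_{u\in S_t}uze_t$ with $\operatorname{val}(c_t)=\gamma$, where the finite families $S_t$ tend uniformly to $1$ as $t\to\infty$.*

*If every $\pi_t\otimes V$ is integral, then $V$ has a non-zero $H$-equivariant quotient $V'$ such that $\gamma+\operatorname{val}(\alpha)\ge0$ for all $(z,\gamma)\in\mathcal Z$ and all eigenvalues $\alpha$ of $z$ on $V'$.*

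*Proof.* Fix a basis $(v_i)$ of $V$ and let $|\cdot|$ be the corresponding maximum norm. Let $\nu_t$ be the norm attached to $e_t$ in Lemma 2.1, rescaled so that $\max_i\nu_t(v_i)=1$. Then $\nu_t\le|\cdot|$. The pointwise limit $\nu$ of the $\nu_t$ along a non-principal ultrafilter is an $H_0$-invariant seminorm. It is non-zero because $\max_i\nu(v_i)=1$.

Let $(z,\gamma)\in\mathcal Z$. The action of $G$ on $V$ is continuous. Hence there are $\varepsilon_t\to0$ with $|z^{-1}u^{-1}zv-v|\le\varepsilon_t|v|$ for $u\in S_t$ and $v\in V$. Lemma 2.1 gives
$$p^{-\gamma}\nu_t(zv)\le\max\big(\nu_t(v),\varepsilon_t|v|\big),$$
and therefore $p^{-\gamma}\nu(zv)\le\nu(v)$.

The kernel of $\nu$ is stable under $H_0$. It is then stable under $H$, since $H_0$ is Zariski dense in $\mathrm{Res}_{F/\mathbb Q_p}H$. Put $V'=V/\ker\nu$, and apply the last inequality to an eigenvector of $z$ in $V'$. ∎

We shall identify the constants $c_t$ by a familiar fact about Jacquet modules. For a compact open subgroup $U_0\subseteq U$, write $\mathrm{av}_{U_0}$ for averaging over $U_0$.

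**Lemma 2.3.** *Let $\pi$ be smooth. The operators $h_z=\mathrm{av}_{U_0}\circ z$ on $\pi^{U_0}$, for $z\in A$ with $zU_0z^{-1}\subseteq U_0$, commute with each other and lift the action of $z$ on $\pi_U$. If $z$ contracts $U$ strictly, an eigenvector of $h_z$ with non-zero eigenvalue has non-zero image in $\pi_U$.*

*Proof.* We have $h_zh_{z'}=h_{zz'}$, and averaging does not change the image in $\pi_U$. If $e$ maps to zero in $\pi_U$, then $h_z^ie=z^i\,\mathrm{av}_{z^{-i}U_0z^i}(e)$ vanishes for large $i$. ∎

## 3. Integrality of non-generic representations

Fix a non-degenerate invariant symmetric form $\langle\ ,\ \rangle$ on $\mathfrak g$. Fix a smooth character $\psi$ of $F$ such that $\mathcal O_F$ is the largest fractional ideal in its kernel. For a lattice $\Lambda\subset\mathfrak g$, let $\Lambda^\vee$ be its dual lattice.

Let $\pi$ be irreducible and smooth. By Harish-Chandra [HC99], its character $\Theta_\pi$ is a locally integrable function, and for $Y$ near $0$
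$$\Theta_\pi(\exp Y)=\sum_{\mathfrak o}c_{\mathfrak o}\,\widehat{\mu}_{\mathfrak o}(Y).$$
The sum runs over the finitely many nilpotent orbits. Here $\mu_{\mathfrak o}$ is the invariant measure on $\mathfrak o$, which is a Radon measure on $\mathfrak g$, and $\widehat\mu_{\mathfrak o}$ is its Fourier transform.

The wave-front set $\mathrm{WF}(\pi)$ is the union of the closures of the orbits with $c_{\mathfrak o}\neq0$. Such an orbit is *maximal* if it does not lie in the closure of another one. By the Jacobson–Morozov theorem, each nilpotent orbit is stable under multiplication by $\varpi^2$.

**Theorem 3.1.** *Let $P=MU$ be a parabolic subgroup, and let $X\in\mathfrak m$ lie in a maximal orbit of $\pi$. There is an irreducible subquotient $\sigma$ of $\pi_U$, with $X\in\mathrm{WF}(\sigma)$, such that the following holds. Whenever $\pi\otimes V$ is integral, $V$ has a non-zero $G_X^\circ$-equivariant quotient all of whose $A$-weights satisfy (1.2).*

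We first set up the subgroups needed in the proof. For a nilpotent $X$, put
$$b(Y,Y')=\langle X,[Y,Y']\rangle.$$
This is an alternating form with radical $\mathfrak g_X$. Since $X\in[\mathfrak g,X]$, we also have $\langle X,\mathfrak g_X\rangle=0$.

Write $g_t(Y)=\exp(\varpi^tY)$. For $Y,Y'$ in a bounded set and $t$ large, the Campbell–Hausdorff formula gives
$$g_t(Y)g_t(Y')=g_t(Y+Y')\,g_t\big(\tfrac12\varpi^t[Y,Y']+O(\varpi^{2t})\big).\tag{3.1}$$
Let $\Lambda$ be a lattice with $b(\Lambda,\Lambda)\subseteq2\mathcal O_F$. For large $t$, the set $K_t=g_t(\Lambda)$ is a compact open subgroup, and
$$\chi_t(g_t(Y))=\psi(\varpi^{-t}\langle X,Y\rangle)$$
is a character of it. Let $\mathcal W_t\subseteq\pi$ be the $\chi_t$-eigenspace of $K_t$. It is finite-dimensional.

**Lemma 3.2.** *(i) If $\mathcal W_t\ne0$ for infinitely many $t$, then $X\in\mathrm{WF}(\pi)$.*

*(ii) Suppose that $X$ lies in a maximal orbit. Then there is a compact open subgroup $H_0\subseteq G_X^\circ$ such that, for all large $t$, the space $\mathcal W_t$ is non-zero and $H_0$ acts trivially on it.*

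*Proof.* Give $\mathfrak g$ the norm with unit ball $\Lambda$. Let $Z\in\mathfrak g_X$ be small; "small" will never depend on $t$. Then $\exp Z$ normalizes $K_t$ and fixes $\chi_t$, so it preserves $\mathcal W_t$. We compute its trace.

Write $\exp(Z)\exp(Y)=\exp(Z+\Phi_Z(Y))$. By the Campbell–Hausdorff formula, $\Phi_Z(Y)-Y$ is the sum of two terms:

- a term linear in $Y$, which lies in $[Z,\mathfrak g]$;
- a power series whose monomials have degree at least $1$ in $Z$ and at least $2$ in $Y$.

For small $Z$ and large $t$, the map $\Phi_Z-\mathrm{id}$ is therefore a strict contraction of $\varpi^t\Lambda$. Hence $\Phi_Z$ is a measure-preserving bijection of this lattice. Moreover $\langle X,[Z,\mathfrak g]\rangle=0$, so
$$|\langle X,\Phi_Z(Y)-Y\rangle|_F\le C\|Z\|q^{-2t}\le q^{-2t}\qquad(Y\in\varpi^t\Lambda).$$

Put $X_t=\varpi^{-2t}X$ and $\mathcal B_t=\varpi^{-2t}(X+\varpi^t\Lambda^\vee)$. Changing variables by $\Phi_Z$, we obtain
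$$\begin{aligned}\operatorname{tr}(\exp Z\mid\mathcal W_t)&=\frac1{\operatorname{vol}(\varpi^t\Lambda)}\int_{\varpi^t\Lambda}\Theta_\pi(\exp(Z+Y))\,\psi(-\langle X_t,Y\rangle)\,dY\\&=\sum_{\mathfrak o}c_{\mathfrak o}\int_{\mathfrak o\cap\mathcal B_t}\psi(\langle\xi,Z\rangle)\,d\mu_{\mathfrak o}(\xi).\end{aligned}\tag{3.2}$$
For large $t$, the set $\mathcal B_t$ meets only the orbits whose closure contains $X$. Taking $Z=0$ proves (i).

In case (ii), only the orbit $\mathfrak o$ of $X$ contributes to (3.2). Thus $\dim\mathcal W_t=c_{\mathfrak o}\,\mu_{\mathfrak o}(\mathfrak o\cap\mathcal B_t)\neq0$.

The orbit $\mathfrak o$ is a submanifold of $\mathfrak g$ with tangent space $[\mathfrak g,X]$ at $X$. The linear form $\langle\,\cdot\,,Z\rangle$ vanishes at $X$ and on this tangent space. Hence
$$|\langle\xi,Z\rangle|_F\le C'\|Z\|\,\|\xi-X\|^2$$
for $\xi\in\mathfrak o$ near $X$. After rescaling by $\varpi^{-2t}$, this shows that $\langle\xi,Z\rangle\in\mathcal O_F$ for all $\xi\in\mathfrak o\cap\mathcal B_t$, provided $Z$ is small.

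By (3.2), the trace of $\exp Z$ on $\mathcal W_t$ now equals $\dim\mathcal W_t$. As $\exp Z$ acts with finite order, it acts trivially. ∎

Now let $X$ and $P$ be as in Theorem 3.1. Choose a finite set $\Sigma\subset A^+$ of values at $\varpi$ of cocharacters of $A$. We require that $\Sigma$ generate $A^+$ modulo the maximal compact subgroup of $A$, and that it contain a strictly contracting element. We write $zY$ for $\mathrm{Ad}(z)Y$.

**Proposition 3.3.** *There are a lattice $\Lambda$ as above, an irreducible subquotient $\sigma$ of $\pi_U$ with $X\in\mathrm{WF}(\sigma)$, and non-zero vectors $e_t\in\mathcal W_t$ for infinitely many $t$, such that for all $z\in\Sigma$*
$$(\delta_X^{-1}\omega_\sigma)(z)\,e_t=\sum_{Y\in S_z}g_t(Y)\,z\,e_t,\qquad \omega_\sigma(z)^{-1}e_t=\sum_{Y'\in S'_z}g_t(Y')\,z^{-1}e_t.$$
*Here $S_z$ and $S'_z$ are finite subsets of $\mathfrak g$ that do not depend on $t$.*

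*Proof.* **Step 1: the lattices.** Write $\mathfrak g=\bar{\mathfrak u}\oplus\mathfrak m\oplus\mathfrak u$. Call a lattice *graded* if it is the sum of its intersections with the weight spaces of $A$.

Since $A$ fixes $X$, the form $b$ puts $\mathfrak u/(\mathfrak u\cap\mathfrak g_X)$ and $\bar{\mathfrak u}/(\bar{\mathfrak u}\cap\mathfrak g_X)$ in perfect duality. Choose graded lattices $\Lambda_+\subset\mathfrak u$ and $\Lambda_-\subset\bar{\mathfrak u}$ whose images $\overline\Lambda_\pm$ modulo $\mathfrak g_X$ are dual to each other. For $z\in\Sigma$ we have $z\Lambda_+\subseteq\Lambda_+$ and $\Lambda_-\subseteq z\Lambda_-$.

Choose a graded lattice $\Lambda\subset\mathfrak g$ so small that, for all $z\in\Sigma$,
$$b(\Lambda,\Lambda)\subseteq2\mathcal O_F,\qquad \Lambda\cap\mathfrak u\subseteq z\Lambda_+,\qquad\Lambda\cap\bar{\mathfrak u}\subseteq\Lambda_-,\qquad b(\Lambda,\Lambda_++z\Lambda_-)\subseteq\mathcal O_F.$$
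Put $\Lambda^\perp=\{Y:b(Y,\Lambda)\subseteq\mathcal O_F\}$. Choose a lattice $\Omega$ containing $\Lambda$, $\Lambda_+$ and all $z\Lambda_-$, such that $\Omega+\mathfrak g_X=\Lambda^\perp$. From now on $t$ is large.

**Step 2: a Heisenberg action.** Let $Y\in\Omega$. The element $g_t(Y)$ normalizes $K_t$, and conjugation by it multiplies $\chi_t(g_t(Y'))$ by $\psi(b(Y,Y'))=1$. So it induces an operator $\rho(Y)$ on $\mathcal W_t$. By (3.1),
$$\rho(Y)\rho(Y')=\psi\big(\tfrac12b(Y,Y')\big)\rho(Y+Y')=\psi\big(b(Y,Y')\big)\rho(Y')\rho(Y).\tag{3.3}$$
In particular, $\rho$ is a homomorphism on $\Omega\cap\mathfrak u$ and on $\Omega\cap\bar{\mathfrak u}$, and $\rho(\Lambda_+)$ commutes with $\rho(\Lambda_-)$.

The map $\rho$ is trivial on $\Lambda\cap\mathfrak u$ and on $\Lambda\cap\bar{\mathfrak u}$, because $X\in\mathfrak m$. It is trivial on $\Omega\cap\mathfrak g_X$ by Lemma 3.2(ii).

Let $W_t\subseteq\mathcal W_t$ be the subspace fixed by $\rho(\Lambda_+)$ and $\rho(\Lambda_-)$. We claim that $W_t\ne0$. Take a common eigenvector $w$ of these two groups. Its eigenvalues define a character of $\Lambda_+\oplus\Lambda_-$ that is trivial on the intersection with $\Lambda+\mathfrak g_X$. By Pontryagin duality on $\mathfrak g/\mathfrak g_X$, this character is $\psi(b(Y_0,\cdot))$ for some $Y_0\in\Omega$. Then $\rho(Y_0)w\in W_t$ by (3.3), which proves the claim.

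**Step 3: an invertible operator.** Let $z\in\Sigma$ and $w\in W_t$. The vector $zw$ is fixed by $g_t(z\Lambda_+)$ and $g_t(z\Lambda_-)$. It is a $\chi_t$-eigenvector for $g_t(\Lambda\cap\mathfrak m)$, since $z$ centralizes $M$. The group $K_t$ is the product of $g_t(\Lambda\cap\bar{\mathfrak u})$, $g_t(\Lambda\cap\mathfrak m)$ and $g_t(\Lambda\cap\mathfrak u)$. Hence $zw\in\mathcal W_t$.

Let $S_z\subset\Lambda_+$ and $S_z'\subset\Lambda_-$ be sets of representatives for $\overline\Lambda_+/z\overline\Lambda_+$ and $\overline\Lambda_-/z^{-1}\overline\Lambda_-$, both containing $0$. Each has $\delta_X(z)^{-1}$ elements. Put
$$T_zw=\sum_{Y\in S_z}\rho(Y)\,zw.$$
The vector $zw$ is fixed by $\rho(z\Lambda_+)$ and by $\rho(\Lambda_+\cap\mathfrak g_X)$, so $T_zw$ is fixed by $\rho(\Lambda_+)$. It is fixed by $\rho(\Lambda_-)$ because $\Lambda_-\subseteq z\Lambda_-$. Thus $T_z$ preserves $W_t$.

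Using (3.3) and $\rho(zY')zw=zw$ for $Y'\in\Lambda_-$, we compute
$$\sum_{Y'\in S_z'}g_t(Y')z^{-1}T_zw=z^{-1}\sum_{Y\in S_z}\ \sum_{Y'\in S_z'}\psi\big(b(zY',Y)\big)\rho(Y)\,zw=\delta_X(z)^{-1}w.\tag{3.4}$$
For the last equality, note that $\psi\circ b$ pairs $z\overline\Lambda_-/\overline\Lambda_-$ perfectly with $\overline\Lambda_+/z\overline\Lambda_+$, so only $Y=0$ survives. Hence $T_z$ is invertible on $W_t$.

**Step 4: the eigenvalues.** Let $U_t=g_t(\Lambda_+)$, a compact open subgroup of $U$. The vector $T_zw$ is $U_t$-fixed and is a sum of $\delta_X(z)^{-1}$ translates of $zw$ by elements of $U_t$. Therefore
$$T_zw=\delta_X(z)^{-1}\mathrm{av}_{U_t}(zw).$$
By Lemma 2.3, the operators $T_z$ commute. Let $e_t\in W_t$ be a common eigenvector. Its eigenvalues are non-zero, so its image in $\pi_U$ is non-zero, again by Lemma 2.3.

Fix a composition series of $\pi_U$. Let $\sigma$ be the graded piece at the first step that contains the image of $e_t$. Then $T_ze_t=(\delta_X^{-1}\omega_\sigma)(z)e_t$, which is the first identity of the proposition. The second follows from (3.4).

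Finally, pass to a subsequence on which $\sigma$ is constant. The representation $\sigma$ contains a $\chi_t$-eigenvector for $g_t(\Lambda\cap\mathfrak m)$ for infinitely many $t$. Lemma 3.2(i), applied to $M$, gives $X\in\mathrm{WF}(\sigma)$. ∎

*Proof of Theorem 3.1.* Apply Proposition 2.2 with $H=G_X^\circ$, with $\pi_t=\pi$, and with the pairs
$$\big(z,\ \operatorname{val}(\delta_X^{-1}\omega_\sigma)(z)\big),\qquad\big(z^{-1},\ -\operatorname{val}\omega_\sigma(z)\big)\qquad(z\in\Sigma).$$
Hypothesis (a) is Lemma 3.2(ii), and hypothesis (b) is Proposition 3.3. This gives both inequalities of (1.2) for $z\in\Sigma$. They are additive in $z$, and all their terms vanish on compact subgroups. So they hold on $A^+$. ∎

We now take $G=\mathrm{GL}_n(F)$. An irreducible smooth representation is generic if and only if the regular nilpotent orbit has a non-zero coefficient in its character expansion [Rod75, MW87, Var14].

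Let $V$ be irreducible, with highest weight $\lambda^\iota_1\ge\dots\ge\lambda^\iota_n$ at the embedding $\iota:F\to E$. Put $\lambda_i=\sum_\iota\lambda_i^\iota$.

**Theorem 3.4.** *Let $\pi$ be irreducible and non-generic. Let $m<n$ be the size of the largest Jordan block in a maximal orbit of $\pi$, and let $P=MU$ be the standard parabolic subgroup of type $(m,n-m)$. Then $\pi_U$ has an irreducible subquotient $\sigma_1\otimes\sigma_2$, with $\sigma_1$ generic, such that $s=-\operatorname{val}\omega_{\sigma_1}(\varpi)$ satisfies*
$$\lambda_1+\sum_{i=n-m+2}^{n}\lambda_i\ \le\ s\ \le\ \lambda_n+\sum_{i=1}^{m-1}\lambda_i+(m-1)(n-m)r\tag{3.5}$$
*whenever $\pi\otimes V$ is integral.*

*Proof.* Choose $X\in\mathfrak m$ in the maximal orbit, acting on $F^m$ as one Jordan block. Let $\sigma=\sigma_1\otimes\sigma_2$ and $V'$ be given by Theorem 3.1. As $X\in\mathrm{WF}(\sigma)$, the representation $\sigma_1$ is generic.

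Regard $F^n$ as a module over $F[X]/(X^m)$. Then $F^m$ is a free direct summand of rank one, and $\mathfrak g_X$ is the endomorphism algebra. The space $\mathfrak u\cap\mathfrak g_X=\mathrm{Hom}_{F[X]}(F^{n-m},F^m)$ has dimension $n-m$. For $z=\mathrm{diag}(\varpi1_m,1_{n-m})$ we therefore have $\delta_X(z)^{-1}=q^{(m-1)(n-m)}$. So (1.2) says that every weight $\mu$ of $V'$ satisfies
$$\operatorname{val}\mu(z)\le s\le\operatorname{val}\mu(z)+(m-1)(n-m)r.\tag{3.6}$$

Let $\xi$ be the standard basis vector generating the module $F^m$. Let $\mathfrak q$ be the stabilizer of the line $F\xi$, with nilradical $\mathfrak n$. Since $\mathfrak g_X\xi=F^n$, we have $\mathfrak g=\mathfrak g_X+\mathfrak q$. By the Poincaré–Birkhoff–Witt theorem, the $\mathfrak q$-stable subspace $V^{\mathfrak n}$ generates $V$ under $\mathfrak g_X$. Hence it has non-zero image in $V'$.

At each embedding, a weight of $V^{\mathfrak n}$ has $\xi$-coordinate $\lambda_1^\iota$. Its other coordinates form a weight of the representation of $\mathrm{GL}_{n-1}$ with highest weight $(\lambda^\iota_2,\dots,\lambda^\iota_n)$. So some weight $\mu$ of $V'$ has
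$$\operatorname{val}\mu(z)\ge\lambda_1+\lambda_{n-m+2}+\dots+\lambda_n.$$
Now run the same argument with the coordinate form that generates the dual of the module $F^m$. It gives a weight $\mu'$ of $V'$ with
$$\operatorname{val}\mu'(z)\le\lambda_n+\lambda_1+\dots+\lambda_{m-1}.$$
Substituting $\mu$ and $\mu'$ in (3.6) proves (3.5). ∎

**Corollary 3.5.** *Let $\pi$ be irreducible and non-generic, and let $k$ be large. If $\eta$ is a smooth character of $F^\times$ such that $(\pi\otimes\eta\circ\det)\otimes\mathrm{Sym}^kE^n$ has integral central character, then this representation satisfies (1.1) and is not integral.*

*Proof.* In this proof $O(1)$ depends only on $\pi$. The hypothesis gives $\operatorname{val}\eta(\varpi)=-k/n+O(1)$.

It suffices to check (1.1) for finitely many elements $z=\mathrm{diag}(\varpi^{a_1},\dots,\varpi^{a_n})$ with $a_1\ge\dots\ge a_n$. Its left side vanishes if $z$ is central. Otherwise it equals $k(a_1-\frac1n\sum_i a_i)+O(1)$, which is positive for large $k$.

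Twisting does not change $m$, and $\pi_U$ has finite length. So the number $s$ for the twisted representation is $mk/n+O(1)$. The left inequality of (3.5) would give $k\le mk/n+O(1)$. This is false for large $k$, since $m<n$. ∎

**Remark 3.6.** Take $n=3$ and $\pi=(\chi_1\circ\det)\times\chi_2$ with $\chi_1\chi_2^{-1}$ ramified. Assume that $\pi\otimes V$ has integral central character, and put $y=-\operatorname{val}\chi_1(\varpi)$. Here $m=2$, and the geometric lemma gives
$$\sigma=\delta_P^{1/2}\otimes\big((\chi_1|\cdot|_F^{-1/2}\times\chi_2)\otimes\chi_1|\cdot|_F^{1/2}\big).$$
Condition (1.1) allows the whole interval
$$\tfrac12(\lambda_2+\lambda_3-r)\le y\le\tfrac12(\lambda_1+\lambda_2+r),$$
whereas (3.5) forces $\lambda_2-\frac r2\le y\le\lambda_2+\frac r2$.

For trivial $V$, both endpoints are integral. At each of them $\pi$ is induced from an $\mathcal O^\times$-valued character of one of the two maximal parabolic subgroups, and so carries the supremum norm. Thus neither constant in (1.2) can be improved in general.

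**Remark 3.7.** Let $G$ be split and simple over $\mathbb Q_p$, not of type $A$. Suppose that a highest root vector $X$ lies in a maximal orbit of $\pi$, as it does for minimal representations. If $\pi\otimes V$ is integral, then the highest weight of $V$ lies within a bounded distance of the line through the highest root.

To see this, let $Q$ be the parabolic subgroup stabilizing $FX$. The group $G_X^\circ$ contains the unipotent radical $U_Q$ and the derived group of a Levi factor. So every non-zero $G_X^\circ$-quotient of $V$ maps onto $V_{U_Q}$. For each simple root $\alpha$ orthogonal to the highest root, apply (1.2) to $z=\alpha^\vee(\varpi)$. This bounds the difference of any two weights of $\alpha^\vee$ on $V_{U_Q}$, and hence all but one coordinate of the highest weight.

## 4. Integrality of locally algebraic Speh representations

In this section $G=\mathrm{GL}_2(D)$, where $D$ has index $d\ge2$. Let $B=TN$ be the upper triangular subgroup, and put
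$$z=\begin{pmatrix}\varpi&0\\0&1\end{pmatrix},\qquad u_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Then $\delta_B(z)=q^{-d^2}$.

We use the following facts ([Tad90], [Rag07, Theorem 2.2]; see [NS23, §1]). Let $\tau$ be an irreducible smooth representation of $D^\times$ whose Jacquet–Langlands lift is supercuspidal. Then
$$I(\tau)=\mathrm{Ind}_B^G\big((\tau\otimes\tau)\,\delta_B^{\frac{d-1}{2d}}\big)$$
has exactly two irreducible constituents, $\mathrm{Sp}(\tau)$ and $\mathrm{St}(\tau)$. Their Jacquet modules are $(\tau\otimes\tau)\delta_B^{\frac{d-1}{2d}}$ and $(\tau\otimes\tau)\delta_B^{\frac{d+1}{2d}}$ respectively. If $\dim\tau>1$, then $\mathrm{Sp}(\tau)$ is infinite-dimensional.

Choose a uniformizer $\varpi_D$ normalizing $L$, with $\varpi_D^d=\varpi$. Conjugation by $\varpi_D$ generates $\mathrm{Gal}(L/F)$. Put $D^\perp=\bigoplus_{i=1}^{d-1}L\varpi_D^i$, and let $\mathrm{pr}:D=L\oplus D^\perp\to L$ be the projection. For $j\ge1$, set
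$$R^\perp=\varpi^j(\mathcal O_D\cap D^\perp),\qquad R=\mathcal O_L\oplus R^\perp,\qquad \mathfrak a=\varpi^j\varpi_D\mathcal O_D.$$
The ring $R$ is local, with maximal ideal $\mathfrak p=\varpi\mathcal O_L+R^\perp\supseteq\mathfrak a$. Since $\mathrm{pr}(R^\perp R^\perp)\subseteq\varpi^{2j+1}\mathcal O_L$, the map $\mathrm{pr}:R\to\mathcal O_L/\varpi^{2j+1}$ is a ring homomorphism.

Call a character $\theta$ of $L^\times$ *generic of level $2j$* if it is trivial on $1+\varpi^{2j+1}\mathcal O_L$ and its $d$ Galois conjugates are distinct on $1+\varpi^{2j}\mathcal O_L$. Such characters exist with any prescribed value at $\varpi$. Given one, we obtain characters
$$\tilde\theta=\theta\circ\mathrm{pr}\ \text{ of }F^\times R^\times,\qquad \kappa=\theta\circ\det\circ\,\mathrm{pr}\ \text{ of }J=\mathrm{GL}_2(R).$$
Put $\tau_\theta=\mathrm{Ind}_{F^\times R^\times}^{D^\times}\tilde\theta$. This is a case of the classical construction of [Cor74].

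Let $\psi_0(x)=\psi(\varpi^{-2j-1}x)$. There is $\beta\in\mathcal O_L$, with $d$ distinct conjugates modulo $\varpi$, such that $\theta(1+y)=\psi_0(\mathrm{Tr}_{L/F}(\beta y))$ for $y\in\varpi^{j+1}\mathcal O_L$. In terms of reduced traces,
$$\tilde\theta(1+y)=\psi_0(\mathrm{Trd}(\beta y)),\qquad\kappa(1+Y)=\psi_0(\mathrm{Trd}(\beta Y))\qquad(y\in\mathfrak a,\ Y\in\mathrm M_2(\mathfrak a)).$$
The annihilator of $\mathfrak a$ for the pairing $\psi_0(\mathrm{Trd}(xy))$ is $\varpi^j\mathcal O_D$. Expanding in powers of $\varpi_D$ and using the distinctness of the conjugates of $\beta$, we find:

- (4.1) for $y\in\mathcal O_D$, one has $y\beta\equiv\beta y\pmod{\varpi^j}$ if and only if $y\in R$;
- (4.2) one has $\varpi_D^a\beta\varpi_D^{-a}\equiv\beta\pmod{\varpi_D}$ if and only if $d\mid a$.

**Lemma 4.1.** *The representation $\tau_\theta$ is irreducible of dimension greater than one, and its Jacquet–Langlands lift is supercuspidal.*

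*Proof.* The subgroup $1+\mathfrak a$ is normal in $D^\times$. An element $g$ fixes $\tilde\theta|_{1+\mathfrak a}$ exactly when $g\beta g^{-1}\equiv\beta\pmod{\varpi^j}$. By (4.2) and (4.1), this means $g\in F^\times R^\times$. Clifford theory gives irreducibility, and the inducing subgroup is proper.

The $d$ unramified characters of $F^\times$ of order dividing $d$ are trivial on $\mathrm{Nrd}(F^\times R^\times)$. So twisting by them fixes $\tau_\theta$, and hence its lift. Suppose the lift is attached to a segment of length $a$. A character fixing it fixes a supercuspidal representation of $\mathrm{GL}_{d/a}(F)$, and so has order dividing $d/a$, by comparison of central characters. Hence $a=1$. ∎

Let $B'\subset B$ be the subgroup of matrices with diagonal entries in $F^\times R^\times$. By induction in stages, $I(\tau_\theta)=\mathrm{Ind}_{B'}^G\zeta$, where $\zeta=(\tilde\theta\otimes\tilde\theta)\delta_B^{\frac{d-1}{2d}}$. The characters $\zeta$ and $\kappa$ agree on $B'\cap J$. So there is a function $e\in I(\tau_\theta)$, supported on $B'J$, with
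$$e(bk)=\zeta(b)\kappa(k)\qquad(b\in B',\ k\in J).$$

**Lemma 4.2.** *If $1+\mathrm M_2(\mathfrak a)$ acts on $f\in I(\tau_\theta)$ by $\kappa$, then $f$ is supported on $B'J$.*

*Proof.* Suppose $f(g)\neq0$. By the Iwasawa decomposition we may assume $g=hk$, with $h=\mathrm{diag}(\varpi_D^{a_1},\varpi_D^{a_2})$ and $k\in\mathrm{GL}_2(\mathcal O_D)$. For upper triangular $Y\in\mathrm M_2(\mathfrak a)$ we have
$$g(1+k^{-1}Yk)=(1+hYh^{-1})g.$$
Evaluating $f$ on both sides gives $\psi_0\big(\mathrm{Trd}((k\beta k^{-1}-h^{-1}\beta h)Y)\big)=1$. Hence $k\beta k^{-1}-h^{-1}\beta h$ is strictly upper triangular modulo $\varpi^j$.

The residue field of $D$ is commutative, so $k\beta k^{-1}\equiv\beta\pmod{\varpi_D}$. By (4.2), $d$ divides $a_1$ and $a_2$. Thus $h\in B'$, and
$$k\beta\equiv(\beta+n)k\pmod{\varpi^j}$$
for some strictly upper triangular $n$.

By (4.1), the bottom row of $k$ has entries in $R$. It is then the bottom row of an element of $J$. Elements of $J$ commute with $\beta$ modulo $\varpi^j$. So, multiplying $k$ on the right by an element of $J$, we may assume that its bottom row is $(0,1)$. The same congruence and (4.1) now show that the top left entry of $k$ lies in $R^\times$. Hence $k\in B'$. ∎

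**Proposition 4.3.** *The representation $\mathrm{Sp}(\tau_\theta)$ contains a non-zero vector $e$ on which $J$ acts by $\kappa$, and such that*
$$\sum_{x\in R^\perp/\varpi R^\perp}u_x\,z\,e=c\,e,\qquad c=q^{\frac{d(d-1)}2}\theta(\varpi).\tag{4.3}$$

*Proof.* We first prove (4.3) for the function $e\in I(\tau_\theta)$. Let $f$ be its left side, and put
$$J_1=\{k\in J:k_{12}\in\mathfrak p\},\qquad J_2=J\cap zJz^{-1}=\{k\in J:k_{12}\in\varpi R\}.$$
We have $\kappa(z^{-1}kz)=\kappa(k)$ for $k\in J_2$, so $J_2$ acts on $ze$ by $\kappa$. The elements $u_x$ in the sum represent $J_1/J_2$, and $\kappa(u_x)=1$. Hence $J_1$ acts on $f$ by $\kappa$.

By Lemma 4.2, $f$ is supported on $B'J=B'J_1\cup B'wJ_1$. It therefore suffices to compare $f$ with $ce$ at $1$ and at $w$.

The sum has $q^{d(d-1)}$ terms, so
$$f(1)=q^{d(d-1)}\zeta(z)=q^{d(d-1)}\,\theta(\varpi)\,q^{-\frac{d(d-1)}2}=c\,e(1).$$
Next, $wu_xz=\mathrm{diag}(1,\varpi)\,wu_{x/\varpi}$. The bottom row of $wu_{x/\varpi}$ is $(1,x/\varpi)$, and $x/\varpi\in\mathcal O_D$. So this matrix lies in $B'J$ only if $x/\varpi\in R$, that is, only if $x\in\varpi R^\perp$. Just one term survives, and
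$$f(w)=\zeta(\mathrm{diag}(1,\varpi))\,e(w)=c\,e(w).$$
This proves (4.3) in $I(\tau_\theta)$.

Let $\pi$ be an irreducible quotient of the subrepresentation generated by $e$. The image of $e$ in $\pi$ is non-zero and satisfies (4.3). Average this identity over $\{u_x:x\in R\}$ and apply Lemma 2.3. We find that $z$ has the eigenvalue $q^{-\frac{d(d-1)}2}\theta(\varpi)$ on $\pi_N$. On $\mathrm{St}(\tau_\theta)_N$ it acts by $q^{-\frac{d(d+1)}2}\theta(\varpi)$. Hence $\pi=\mathrm{Sp}(\tau_\theta)$. ∎

Let $V$ be irreducible. If $\mathrm{Sp}(\tau_\theta)\otimes V$ is integral, then so is its central character. This gives $2\operatorname{val}\theta(\varpi)+\operatorname{val}\omega_V(\varpi)=0$, and thus
$$\operatorname{val}(c)=\tfrac12\big(d(d-1)r-\operatorname{val}\omega_V(\varpi)\big).\tag{4.4}$$

**Theorem 4.4.** *Let $V$ be irreducible with $\ell(V)>d(d-1)r$. There is $j_0$ such that $\mathrm{Sp}(\tau_\theta)\otimes V$ is not integral for any generic $\theta$ of level $2j\ge2j_0$.*

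*Proof.* Otherwise there are integral examples with $j\to\infty$. Apply Proposition 2.2 to the vectors of Proposition 4.3, with $H=\mathrm{GL}_2(L)$ and $H_0=\mathrm{GL}_2(\mathcal O_L)\subseteq J$. The elements $u_x$ in (4.3) tend to $1$, and $\operatorname{val}(c)$ is constant by (4.4). We obtain a non-zero $H$-quotient $V'$ of $V$ on which every eigenvalue $\alpha$ of $z$ satisfies $\operatorname{val}(c\alpha)\ge0$.

The quotient $V'$ has a constituent $\bigotimes_\iota\mathrm{Sym}^{k_\iota}$ for $\mathrm{SL}_2(L)$ with $\sum_\iota k_\iota\ge\ell(V)$. Since $z^2=\varpi\cdot\mathrm{diag}(\varpi,\varpi^{-1})$, the element $z$ has an eigenvalue on $V'$ of valuation $\frac12\big(\operatorname{val}\omega_V(\varpi)-\sum_\iota k_\iota\big)$. By (4.4) we get $d(d-1)r\ge\ell(V)$, a contradiction. ∎

One has $\ell(\mathrm{Sym}^kE^{2d})=k$ for every $d$. When $d=2$, the branching rules for $\mathfrak{so}_6\supset\mathfrak{so}_5\supset\mathfrak{so}_4$ give
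$$\ell(V)=\sum_{\iota:F\to E}\big|\lambda_1^\iota-\lambda_2^\iota-\lambda_3^\iota+\lambda_4^\iota\big|.$$
The algebraic representation in the Speh example of [NS23, Theorem B] has $\ell(V)=1$, which is below our threshold.

We end by making the level explicit for symmetric powers. Fix an embedding $L\to E$. Then $D$ acts on $E^d=D\otimes_LE$, with $L$ acting diagonally and $\mathcal O_D$ preserving $\mathcal O^d$. This defines the action of $G$ on $E^{2d}=E^d\oplus E^d$.

**Theorem 4.5.** *Put $v_k=\sum_{i\ge1}\lfloor k/q^i\rfloor$. If $\theta$ is generic of level $2j$ and $j\big(k-d(d-1)r\big)>2v_k$, then $\mathrm{Sp}(\tau_\theta)\otimes\mathrm{Sym}^kE^{2d}$ is not integral.*

*Proof.* Suppose it is integral. Let $\nu$ be the norm on $\mathrm{Sym}^kE^{2d}$ attached by Lemma 2.1 to the vector $e$ of Proposition 4.3. Put
$$C=\sup_{\xi\in\mathcal O^{2d}}\nu(\xi^k).$$
This number is finite and positive.

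Iterating (4.3) gives $c^je=\sum u_xz^je$, summed over a finite family of elements $x\in R^\perp$. For these, $z^{-j}u_xz^j\in\mathrm{GL}_2(\mathcal O_D)$. For $y\in\mathcal O^d$, the vector $(0,y)$ is fixed by $z$. So Lemma 2.1(ii) gives $\nu((0,y)^k)\le|c|^{-j}C$. Since $\nu$ is invariant under $\mathrm{GL}_2(\mathcal O_L)$, we get
$$\nu\big((xy,y)^k\big)\le|c|^{-j}C\qquad(x\in\mathcal O_L,\ y\in\mathcal O^d).\tag{4.5}$$

Expand $(\xi_1,\xi_2)^k=\sum\xi_1^{\mathbf a}\xi_2^{\mathbf b}\,w_{\mathbf a,\mathbf b}$ in multi-index notation, so that $C\le\max\nu(w_{\mathbf a,\mathbf b})$. Let $x_1,\dots,x_d$ be the eigenvalues of $x$ on $E^d$. The residue field of $\mathcal O$ is infinite, so Lagrange interpolation in $y$ turns (4.5) into
$$\nu\Big(\sum_{\mathbf a+\mathbf b=\mathbf n}x_1^{a_1}\cdots x_d^{a_d}\,w_{\mathbf a,\mathbf b}\Big)\le|c|^{-j}C\qquad\text{for all }\mathbf n\text{ and }x\in\mathcal O_L.$$
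As $L/F$ is unramified, $(x_1,\dots,x_d)$ is obtained from coordinates on $\mathcal O_L\cong\mathcal O_F^d$ by a matrix in $\mathrm{GL}_d(\mathcal O)$.

We now use Newton interpolation on $\mathcal O_F$ [Ami64]. There is a sequence $(\alpha_i)$ in $\mathcal O_F$ such that the polynomials $\prod_{i<l}(T-\alpha_i)/(\alpha_l-\alpha_i)$ map $\mathcal O_F$ into $\mathcal O_F$ and have denominators of valuation $v_l$. Expand a polynomial of total degree at most $k$ on $\mathcal O_F^d$ in products of these. The coefficients of this expansion are integral combinations of its values. Since $v_l+v_{l'}\le v_{l+l'}$, its ordinary coefficients are bounded by $|\varpi|^{-v_k}$ times its supremum. Hence
$$C\le\max\nu(w_{\mathbf a,\mathbf b})\le|\varpi|^{-v_k}|c|^{-j}C.$$
So $v_k+j\operatorname{val}(c)\ge0$. By (4.4), this says $j\big(k-d(d-1)r\big)\le2v_k$, contrary to the hypothesis. ∎

Since $v_k\le k/(q-1)$, any one character $\theta$ with $j\ge3$ gives counterexamples for all large $k$, after an unramified twist. For $d=2$, $F=\mathbb Q_p$ and $p\ge5$, the hypothesis holds with $j=1$ and $k=3$.

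## References

[Ami64] Y. Amice, *Interpolation $p$-adique*, Bull. Soc. Math. France 92 (1964).

[AKS13] E. Assaf, D. Kazhdan, E. de Shalit, *Kirillov models and the Breuil–Schneider conjecture for $GL_2(F)$*, arXiv:1302.3060.

[Ass21] E. Assaf, *Existence of invariant norms in $p$-adic representations of $GL_2(F)$ of large weights*, J. Number Theory 224 (2021).

[BB10] L. Berger, C. Breuil, *Sur quelques représentations potentiellement cristallines de $\mathrm{GL}_2(\mathbb Q_p)$*, Astérisque 330 (2010).

[BS07] C. Breuil, P. Schneider, *First steps towards $p$-adic Langlands functoriality*, J. reine angew. Math. 610 (2007).

[CEG+16] A. Caraiani, M. Emerton, T. Gee, D. Geraghty, V. Paškūnas, S. W. Shin, *Patching and the $p$-adic local Langlands correspondence*, Camb. J. Math. 4 (2016).

[Cor74] L. Corwin, *Representations of division algebras over local fields*, Adv. Math. 13 (1974).

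[DI13] M. De Ieso, *Existence de normes invariantes pour $\mathrm{GL}_2$*, J. Number Theory 133 (2013).

[Eme06] M. Emerton, *Jacquet modules of locally analytic representations of $p$-adic reductive groups I*, Ann. Sci. École Norm. Sup. 39 (2006).

[GGS17] R. Gomez, D. Gourevitch, S. Sahi, *Generalized and degenerate Whittaker models*, Compos. Math. 153 (2017).

[GK14] E. Große-Klönne, *On the universal module of $p$-adic spherical Hecke algebras*, Amer. J. Math. 136 (2014).

[HC99] Harish-Chandra, *Admissible invariant distributions on reductive $p$-adic groups*, notes by S. DeBacker and P. Sally, Univ. Lecture Ser. 16, Amer. Math. Soc. (1999).

[HM90] R. Howe, A. Moy, *Hecke algebra isomorphisms for $GL_n$ over a $p$-adic field*, J. Algebra 131 (1990).

[Hu09] Y. Hu, *Normes invariantes et existence de filtrations admissibles*, J. reine angew. Math. 634 (2009).

[MW87] C. Mœglin, J.-L. Waldspurger, *Modèles de Whittaker dégénérés pour des groupes $p$-adiques*, Math. Z. 196 (1987).

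[NS23] S. Nadimpalli, M. Sheth, *On the integrality of locally algebraic representations of $\mathrm{GL}_2(D)$*, arXiv:2304.08218.

[Oph21] A. Ophir, *On the rigidity of invariant norms on the $p$-adic Schrödinger representation*, arXiv:2101.00342.

[Pyv21] A. Pyvovarov, *On the Breuil–Schneider conjecture: generic case*, Algebra Number Theory 15 (2021).

[Pyv26] A. Pyvovarov, *Space of norms on locally algebraic representations*, arXiv:2607.17605.

[Rag07] A. Raghuram, *On the restriction to $D^*\times D^*$ of representations of $p$-adic $\mathrm{GL}_2(D)$*, Canad. J. Math. 59 (2007).

[Rod75] F. Rodier, *Modèle de Whittaker et caractères de représentations*, Lecture Notes in Math. 466 (1975).

[Sor13] C. Sorensen, *A proof of the Breuil–Schneider conjecture in the indecomposable case*, Ann. of Math. 177 (2013).

[Tad90] M. Tadić, *Induced representations of $GL(n,A)$ for $p$-adic division algebras $A$*, J. reine angew. Math. 405 (1990).

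[Var14] S. Varma, *On a result of Moeglin and Waldspurger in residual characteristic 2*, Math. Z. 277 (2014).

[Vig08] M.-F. Vignéras, *A criterion for integral structures and coefficient systems on the tree of $PGL(2,F)$*, Pure Appl. Math. Q. 4 (2008).
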